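\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bk}{\mathbf k}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title{On the integral cohomology of Fano varieties of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral cohomology of the varieties of lines and of planes on a general complete intersection of any dimension and multidegree. For larger linear spaces we compute it in a range of degrees. The variety of lines never has torsion. The variety of planes usually does: in large dimension it has $p$-torsion exactly when $p$ is smaller than the largest degree of an equation.
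\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$, and let $X\subset\bP(V)$ be a general complete intersection of multidegree $(d_1,\dots,d_r)$, with all $d_i\ge2$. This paper is about the integral cohomology of the Fano varieties
\[
F_k=\{\Lambda\in\Gr(k,V)\mid \bP(\Lambda)\subset X\}.
\]
Thus $F_1=X$, $F_2$ is the variety of lines, and $F_3$ is the variety of planes. By \cite[Th\'eor\`eme 2.1]{DM}, the variety $F_k$ is empty or smooth of dimension
\[
\delta_k=k(n-k)-e(k),\qquad e(k)=\sum_{i}\binom{d_i+k-1}{k-1}.
\]
The Fano variety of a special $X$ is diffeomorphic to the general one whenever it is smooth of this dimension, so our results apply to it as well.

For two quadrics the complex cohomology of every $F_k$ was computed by Chen, Vilonen and Xue \cite{CVX}, using the Fourier transform and the decomposition theorem. Much less is known over $\bZ$. For any multidegree, $F_k$ has the cohomology of the Grassmannian in degrees below $\min(\delta_k,\,n-2k+1-r)$. This is due to Debarre and Manivel \cite{DM} over $\bQ$, and to Diamond \cite{Di} over $\bZ$, in answer to a question of Benoist and Voisin. The whole cohomology is known to be torsion-free for quadrics, for the Jacobians and the moduli spaces of rank two bundles that arise from two quadrics \cite{Re,DR,AB}, for lines on cubics by an argument of Shinder (see \cite{JS}), and for lines on two quadrics by recent work of Ji and Suzuki \cite{JS}. We know of no earlier example of a smooth $F_k$ with torsion.

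We show that the absence of torsion is a general fact for lines, and that it fails from planes onwards. To state the results, we put
\[
t=\dim X=n-1-r,\qquad \gamma=\sum_i(d_i-1).
\]

\begin{theorem}\label{thm-lines}
The cohomology $H^*(F_2,\bZ)$ is torsion-free for every dimension and multidegree.
\end{theorem}

For a prime $p$, let $m_p=\infty$ if $p$ is a proper divisor of some $d_i$, and let $m_p=\sum_i\lfloor (d_i-1)/p\rfloor$ otherwise. Note that $m_p>0$ if and only if $p<\max d_i$. For $k\ge3$ we put
\[
\kappa=\min_{3\le h\le k}\big(h(n-2k+h)-e(h)\big).
\]
For planes $\kappa=\delta_3$. For any fixed $k$ and multidegree, $\kappa-3n$ is bounded as $n\to\infty$.

\begin{theorem}\label{thm-main}
Let $k\ge3$ and $i\le\kappa$.
\begin{enumerate}
\item If $i$ is odd, then $H^i(F_k,\bZ)$ is torsion-free.
\item If $i=2s$, then the number of cyclic summands in the $p$-primary torsion of $H^i(F_k,\bZ)$ is the number of tuples of non-negative integers $(a,b,c_1<\dots<c_{k-2})$ such that
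\[
a+b+\sum_j c_j=s+\binom k2,\qquad b\le c_{k-2},\qquad t-m_p<a\le t,\qquad a+b>t-\frac\gamma2 .
\]
If $m_p$ is finite, this number is the coefficient of $q^s$ in
\[
q^{\,t-2k+4-m_p}\,\frac{(1-q^{m_p})(1-q^{k-2})}{(1-q)^2\prod_{j=1}^{k-1}(1-q^j)}.
\]
\item If $i=2(t-2k+3)$, then $H^i(F_k,\bZ)$ contains an element of order $\prod_j(d_j-1)!$.
\end{enumerate}
\end{theorem}

We also give presentations of the groups themselves, in Propositions \ref{prop-lines} and \ref{prop-presentation}. For planes the theorem covers all degrees up to the middle, and Poincar\'e duality gives the rest.

\begin{corollary}\label{cor-planes}
Suppose $\delta_3\ge0$. Then $H^*(F_3,\bZ)$ has $p$-torsion if and only if
\[
p<\max d_i\qquad\text{and}\qquad 2\big(t-2-\min(m_p,\lceil\gamma/2\rceil)\big)\le\delta_3 .
\]
The second condition holds for all large $n$. In particular, in large dimension the variety of planes has torsion-free cohomology exactly when $X$ is an intersection of quadrics.
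\end{corollary}

For example, the variety of planes on a cubic has torsion as soon as $t\ge7$. On a cubic sevenfold, the combination $11\sigma_4-6\sigma_{3,1}+4\sigma_{2,2}$ of Schubert classes restricts to a class of order two on $F_3$. The planes on a cubic eightfold form one of Voisin's Calabi--Yau manifolds \cite{V}, and its torsion is $\bZ/2$ in degrees $10$ and $13$. For large $n$ the variety $F_k$ is a Fano manifold of Picard number one \cite[\S3]{DM}. By Theorem \ref{thm-main}(3), every positive integer is the order of a cohomology class on such a manifold.

The class in Theorem \ref{thm-main}(3) is easy to describe for planes. The class of the family of lines through a point $x\in X$ turns out to be divisible by $\prod(d_j-1)!$ in $H^*(F_2,\bZ)$. Let $y$ be the quotient. The incidence correspondence from lines to planes kills the class of the family, because a plane through $x$ contains a pencil of lines through $x$. Hence it sends $y$ to a torsion class. The difficulty is to show that this class is not zero.

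The results of Shinder and of Ji and Suzuki rest on identities in the Grothendieck ring of varieties. The first is due to Galkin and Shinder \cite{GS}, and the second belongs to a family of identities conjectured in \cite{B+}. Torsion limits how far such identities can be extended.

\begin{corollary}\label{cor-K0}
Suppose that $k\ge3$, that some $d_i\ge3$, and that $2(t-2k+3)\le\kappa$. Then $[F_k]$ does not lie in the subring of $K_0(\mathrm{Var})[\bL^{-1}]$ generated by $\bL^{-1}$ and the smooth projective varieties with torsion-free cohomology.
\end{corollary}

This subring contains $X$, the Hilbert square $X^{[2]}$ \cite{To}, the variety $F_2$, and the symmetric powers of all curves.

The proof has three steps.

\noindent Step 1: The complement of $F_k$ in the Grassmannian is homotopy equivalent to a variety that is proper over an affine space $A$. The fibres are Grassmannians, and they depend on a rank function on $A$. This is a geometric form of the Fourier transform. It is the construction used by Tu \cite{Tu} and Diamond \cite{Di}, who apply Artin's vanishing theorem to it directly.

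\noindent Step 2: The decomposition theorem is not available over $\bZ$. In its place we use partial flag varieties to cancel the loci of rank one and two in $A$, and only then apply Artin's theorem. This compares $H^*(F_k,\bZ)$, in degrees up to $\kappa$, with a Koszul-type complex $T$ built from $H^*(X,\bZ)$ and $H^*(F_2,\bZ)$. Cancelling only the rank one locus gives Theorem \ref{thm-lines}.

\noindent Step 3: We compute the homology of $T$ over every field. It is governed by intersection numbers on $F_2$. These are coefficients of one binary form $g$, and $m_p$ is the order of vanishing of $g$ modulo $p$.

Section \ref{sec-complex} contains the first two steps. Section \ref{sec-cohomology} contains the third, the proofs of the results above, and the example of cubics.

\section{A Koszul complex for Fano varieties}\label{sec-complex}

In this section we compare the cohomology of $F_k$ with that of $X$ and $F_2$. Cohomology has integer coefficients unless others are indicated. We write $P_j$ for the free abelian group with basis $z^0,\dots,z^{j-1}$, and $\Gamma^jP$ for the group of symmetric tensors in $P^{\otimes j}$. We also write $z$ for the hyperplane class on $\bP(V)$ and on $X$.

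We grade our groups by \emph{weight}. The element $z^b$ has weight $b$, a class in $H^j(F_h)$ has weight $j/2+\binom h2$, and weights add in tensor products. When $k$ is fixed, \emph{degree $i$} means weight $i/2+\binom k2$.

\subsection{Flags and exterior powers}
Let $E$ be a vector bundle of rank $\rho$ on a space $Y$. We identify the cohomology of the Grassmann bundle $\Gr(j,E)$ with $H^*(Y)\otimes\wedge^jP_\rho$ by
\[
z^{b_1}\wedge\dots\wedge z^{b_j}\ \longleftrightarrow\ \det(x_u^{b_v})\Big/\prod_{u<v}(x_u-x_v),
\]
where the $x_u$ are the Chern roots of the dual tautological subbundle. The right side is the push-forward of $x_1^{b_1}\cdots x_j^{b_j}$ from the bundle of flags $\Lambda_1\subset\dots\subset\Lambda_j$ \cite{JLP}. It follows that the push-forward maps between partial flag bundles are given by exterior multiplication.

Let $\mathcal F$ be the variety of flags $\Lambda_1\subset\Lambda_2$ with $\Lambda_2\in F_2$, and let $\pi_1,\pi_2$ be its projections to $X$ and $F_2$. For $b\ge0$ we define
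\[
\psi_b:H^*(X)\to H^*(F_2),\qquad \psi_b(u)=\pi_{2*}\big(\pi_1^*u\cdot c_1((\Lambda_2/\Lambda_1)^*)^b\big).
\]
Thus $\psi_b(z^a)$ is the restriction of the class $z^a\wedge z^b$ on $\Gr(2,V)$. We obtain a complex, preserving weights,
\begin{equation}\label{eq-lines}
0\to\Gamma^2P_{n-1}\to H^*(X)\otimes P_{n-1}\xrightarrow{\ \psi\ } H^*(F_2)\to0,
\end{equation}
in which the first map restricts the first tensor factor to $X$, and $\psi(u\otimes z^b)=\psi_b(u)$. For $0\le c\le n-2$ we write $K_c$ for the subcomplex
\[
K_c:\qquad \Gamma^2P_{c+1}\to H^*(X)\otimes P_{c+1}\to H^*(F_2),
\]
placed in homological positions $2,1,0$.

\subsection{The complex $T$}
Let $k\ge3$. The Koszul differential $\mathsf d:\Gamma^jP\otimes\wedge^lP\to\Gamma^{j-1}P\otimes\wedge^{l+1}P$ moves the last factor of a symmetric tensor into the exterior power. For $j=0,1,2$, let $L_j(P)$ be the kernel of $\mathsf d$ on $\Gamma^jP\otimes\wedge^{k-2}P$, and let $L_j=L_j(P_{n-2})$. The maps of \eqref{eq-lines}, tensored with the identity of $\wedge^{k-2}P_{n-2}$, define a complex
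\[
T:\qquad L_2\xrightarrow{\ \partial_2\ }H^*(X)\otimes L_1\xrightarrow{\ \partial_1\ }H^*(F_2)\otimes L_0 .
\]
Its last term is the cohomology of the Grassmann bundle $\Gr(k-2,V/\Lambda_2)$ over $F_2$. Restricting to the flags $\Lambda_2\subset\Lambda_k$ with $\Lambda_k\in F_k$ and pushing forward, we extend $T$ to a sequence
\begin{equation}\label{eq-general}
0\to L_2\to H^*(X)\otimes L_1\to H^*(F_2)\otimes L_0\to H^*(F_k)\to0 .
\end{equation}

We filter $T$ by the subcomplexes obtained by replacing $L_j$ with $L_j(P_{c+1})$, for $0\le c\le n-3$.

\begin{lemma}\label{lem-gr}
Taking the coefficient of $z^c$ in the exterior factor gives an isomorphism
\[
\gr_cT\cong K_c\otimes\big(\wedge^{k-3}P_c\wedge z^c\big).
\]
\end{lemma}

\begin{proof}
Write an element of $\Gamma^jP_{c+1}\otimes\wedge^{k-2}P_{c+1}$ as $u=u_0+u_1\wedge z^c$, where $z^c$ does not occur in the exterior factors of $u_0$ and $u_1$. We have $\mathsf d=\mathsf d'+z^c\wedge\iota$, where $\iota:\Gamma^jP_{c+1}\to\Gamma^{j-1}P_{c+1}$ lowers the divided power of $z^c$ and $\mathsf d'$ involves only the other basis vectors. The kernel of $\iota$ is $\Gamma^jP_c$. Raising the divided power of $z^c$ is a right inverse $\epsilon$ of $\iota$, and it commutes with $\mathsf d'$.

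The equation $\mathsf du=0$ says that $\mathsf d'u_0=0$ and $\iota u_0=\pm\mathsf d'u_1$. For $u_1=0$ its solutions form $L_j(P_c)$. For arbitrary $u_1$ it has the solution $u_0=\pm\epsilon\,\mathsf d'u_1$. Thus $u\mapsto u_1$ identifies $L_j(P_{c+1})/L_j(P_c)$ with $\Gamma^jP_{c+1}\otimes\wedge^{k-3}P_c$. This is compatible with $\partial_1$ and $\partial_2$, which do not act on the exterior factor.
\end{proof}

\subsection{A vanishing theorem}
We now treat $k=2$ and $k\ge3$ together. For $k=2$ we put $J=\{1\}$ and $\kappa=\delta_2$. For $k\ge3$ we put $J=\{1,2\}$. In both cases
\[
\kappa=\min_{|J|<h\le k}\big(h(n-2k+h)-e(h)\big).
\]
Let $N=k(n-k)$. For $I\subset J$, let $G_I$ be the variety of flags in $V$ whose members have the dimensions $I\cup\{k\}$. Let $F_I\subset G_I$ be the closed subset on which the \emph{smallest} member of the flag lies in $X$, and let $U_I=G_I\setminus F_I$. In particular $F_\emptyset=F_k$.

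For $I\subset I'$ the projection $G_{I'}\to G_I$ maps $U_{I'}$ to $U_I$. Let $C(U)$, $C(G)$ and $C(G,U)$ be the total complexes of the resulting diagrams of singular chain complexes, with the term indexed by $I$ placed in column $|I|$.

\begin{lemma}\label{lem-vanishing}
The homology of $C(U)$ vanishes in degrees $\ge2N-\kappa$, and it is torsion-free in degree $2N-\kappa-1$.
\end{lemma}

\begin{proof}
By universal coefficients it is enough to show that, over every field $\bk$, the cohomology vanishes in degrees $\ge 2N-\kappa$.

Put $S(\Lambda)=\bigoplus_i\Sym^{d_i}\Lambda$. The equations of $X$ form a linear function $w$ on $S(V)$, and $\bP(\Lambda)\subset X$ if and only if $w$ vanishes on $S(\Lambda)$. Let $A=\{f\in S(V)\mid w(f)=1\}$. For each $f\in A$ there is a smallest subspace $\Lambda_f$ with $f\in S(\Lambda_f)$, and we call $\dim\Lambda_f\ge1$ the rank of $f$. The elements of rank at most $h$ form a closed subset $A_h\subset A$. It is an affine hyperplane section of a cone of dimension at most $h(n-h)+e(h)$, so
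\[
\dim A_h\le h(n-h)+e(h)-1 .
\]

Let $\widetilde U_I\subset G_I\times A$ consist of the pairs for which the smallest member of the flag contains $\Lambda_f$. The projection $\widetilde U_I\to U_I$ is a bundle of affine spaces, and the projection $\nu_I:\widetilde U_I\to A$ is proper. Both are compatible with the maps of the diagram. So the cohomology of $C(U)$ is the hypercohomology of the total complex $\mathcal K$ of the diagram of complexes $R\nu_{I*}\bk$ on $A$.

Let $f$ have rank $h$. If $h\in J$, the fibre $\nu_I^{-1}(f)$ is empty when $I$ contains an element smaller than $h$. For the remaining $I$ with $h\notin I$, the map $\nu_{I\cup\{h\}}^{-1}(f)\to\nu_I^{-1}(f)$ is an isomorphism. Hence the stalk $\mathcal K_f$ is acyclic. If $|J|<h\le k$, only the fibre for $I=\emptyset$ is nonempty, and it is $\Gr(k-h,n-h)$. In that case $\mathcal K_f$ lies in degrees at most $2(k-h)(n-k)$. If $h>k$, all the fibres are empty.

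A constructible sheaf on an affine variety has no cohomology above the dimension of its support \cite[Theorem 3.1.13]{La}. Therefore the hypercohomology of $\mathcal K$ vanishes above the maximum, over $|J|<h\le k$, of
\[
h(n-h)+e(h)-1+2(k-h)(n-k)=2N-1-\big(h(n-2k+h)-e(h)\big).\qedhere
\]
\end{proof}

We number the terms of \eqref{eq-lines} and \eqref{eq-general} from the right, so that $H^*(F_k)$ is in column $0$.

\begin{proposition}\label{prop-ss}
The sequence \eqref{eq-general} is a complex. Let $E^2_\ell(i)$ be the homology, in column $\ell$ and degree $i$, of \eqref{eq-lines} if $k=2$ and of \eqref{eq-general} if $k\ge3$. These groups form the second page of a spectral sequence with differentials
\[
d^\rho:E^\rho_\ell(i)\to E^\rho_{\ell-\rho}(i-\rho+1).
\]
We have $E^\infty_\ell(i)=0$ for $i<\kappa+\ell$, and $E^\infty_0(\kappa)$ is torsion-free.
\end{proposition}

\begin{proof}
The cone of $C(G)\to C(G,U)$ is quasi-isomorphic to $C(U)[1]$. We filter it by columns, with the chains of $G_I$ placed in column $|I|+1$. Duality gives
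\[
H_j(G_I,U_I)\cong H^{2\dim G_I-j}(F_I),
\]
and we give this group the degree $i=2N-j$. Under these isomorphisms, the map attached to $I\subset I'$ is restriction to the preimage of $F_I$, followed by integration along the fibres. An element in column $\ell$ and degree $i$ has total degree $2N-i+\ell$. The statements about $E^\infty$ now follow from Lemma \ref{lem-vanishing}, since $E^\infty_0(\kappa)$ is a subgroup of the homology of the cone in degree $2N-\kappa$.

The first page is the cone of the restriction map from the complex $(H^*(G_I))_I$ to the complex $(H^*(F_I))_I$. For $k=2$ the former is $P_n\otimes P_{n-1}\to\wedge^2P_n$, which is surjective with kernel $\Gamma^2P_{n-1}$. The latter is $\psi$. So the first page is quasi-isomorphic to \eqref{eq-lines}.

For $k\ge3$ the complex $(H^*(F_I))_I$ is
\[
H^*(X)\otimes P_{n-1}\otimes L_0\to\big(H^*(X)\otimes\wedge^{k-1}P_{n-1}\big)\oplus\big(H^*(F_2)\otimes L_0\big)\to H^*(F_k).
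\]
Exterior multiplication $P_{n-1}\otimes L_0\to\wedge^{k-1}P_{n-1}$ is surjective with kernel $L_1$. Hence this complex is quasi-isomorphic to its subcomplex
\[
H^*(X)\otimes L_1\to H^*(F_2)\otimes L_0\to H^*(F_k).
\]
In the same way $(H^*(G_I))_I$ reduces to $P_n\otimes L_1\to\wedge^2P_n\otimes L_0\to\wedge^kP_n$. It remains to show that
\[
0\to L_2\to P_n\otimes L_1\to\wedge^2P_n\otimes L_0\to\wedge^kP_n\to0
\]
is exact. Filter the first three terms as in Lemma \ref{lem-gr}. The complex $\Gamma^2P_{c+1}\to P_n\otimes P_{c+1}\to\wedge^2P_n$ is a resolution of $\wedge^2(P_n/P_{c+1})$. So the homology of $\gr_c$ lies in the last position, and it has a basis consisting of the monomials in $\wedge^kP_n$ whose third largest exponent is $c$. As $c$ varies, these monomials run once through a basis of $\wedge^kP_n$.
\end{proof}

\section{Cohomology of Fano varieties}\label{sec-cohomology}

In this section we compute the homology of the complexes above and prove the results of the introduction. We use the following consequences of the Lefschetz theorem and Poincar\'e duality. The cohomology of $X$ is torsion-free. For $a\le t/2$ the class $z^a$ is nonzero with coefficients in any field. Above the middle degree, $H^*(X)$ has the basis
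\[
\zeta_a=z^a/\deg X,\qquad t/2<a\le t .
\]
We note that $\delta_2=2t-2-\gamma$, so that the middle cohomology of $F_2$ has weight $t-\gamma/2$.

\subsection{Proof of Theorem \ref{thm-lines}}

\begin{lemma}\label{lem-inj}
Let $\bk$ be a field.
\begin{enumerate}
\item The first map of $K_c\otimes\bk$ is injective in weights $\le t$. If $c\le t/2$, it is injective in all weights.
\item If $\sigma\in\Gamma^2P_{n-1}\otimes\bk$ has weight $\le t$ and its image lies in $H^*(X,\bk)\otimes P_{c+1}$, then $\sigma\in\Gamma^2P_{c+1}\otimes\bk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\sum\sigma_{ab}\,z^a\otimes z^b$ be a homogeneous symmetric tensor, and let $\sigma_{ab}\ne0$ with $a\le b$. Each of the hypotheses gives $a\le t/2$. Hence the coefficient $\sigma_{ab}z^a$ of $z^b$ in the image of $\sigma$ is nonzero. Both statements follow.
\end{proof}

\begin{proposition}\label{prop-lines}
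The complex \eqref{eq-lines} is exact in degrees $i<\delta_2$. In degree $\delta_2$ it is exact except at $H^*(F_2)$, and the cokernel of $\psi$ is torsion-free. The same exactness holds with coefficients in any field.
\end{proposition}

\begin{proof}
Degrees $i\le\delta_2+1$ correspond to weights $\le t$. By Lemma \ref{lem-inj}, the first map of \eqref{eq-lines} is split injective in these degrees, and so $E^2_2(i)=0$ there. Hence $E^2_0(i)=E^\infty_0(i)$ and $E^2_1(i)=E^\infty_1(i)$ for $i\le\delta_2$. Proposition \ref{prop-ss} gives the integral statements. Since the cokernels of both maps are free, exactness is preserved by tensoring with a field.
\end{proof}

For $i\le\delta_2$ the proposition exhibits $H^i(F_2)$ as an extension of one free group by another. By Poincar\'e duality the torsion of $H^i(F_2)$ is isomorphic to that of $H^{2\delta_2+1-i}(F_2)$. This proves Theorem \ref{thm-lines}. \qed

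\subsection{Intersection numbers on the variety of lines}
From now on $k\ge3$, and we may assume $\kappa\ge0$. We have $e(3)\ge3r+3\gamma$, so
\begin{equation}\label{eq-kappa}
\kappa\le\delta_3-6(k-3)\le3(t-\gamma)-6-6(k-3).
\end{equation}
In particular $t\ge\gamma+2$ and $\delta_2>0$. We define integers $g_j$ by
\[
g(x_1,x_2)=\prod_{i=1}^r\prod_{j=1}^{d_i-1}\big(jx_1+(d_i-j)x_2\big)=\sum_jg_j\,x_1^jx_2^{\gamma-j},
\]
with $g_j=0$ unless $0\le j\le\gamma$. Then $g_j=g_{\gamma-j}$ and $g_0=\prod(d_i-1)!$.

Let $\bk$ be a field of characteristic $p\ge0$. We write $m=m_p$, with $m_0=0$. Inspecting the linear factors shows that $m$ is the order of vanishing of $g$ along $x_1=0$ over $\bk$. In other words, $g_j=0$ in $\bk$ for $j<m$, and $g_m\ne0$ in $\bk$ if $m$ is finite. In the latter case $m\le\gamma/2$, by the symmetry of $g$.

\begin{lemma}\label{lem-pairing}
Let $t/2<a\le t$ and $u\in H^{2a'}(X)$, and suppose that $a+b+a'+b'=2t-\gamma$. Then
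\[
\int_{F_2}\psi_b(\zeta_a)\,\psi_{b'}(u)=\Big(\int_Xu\,z^{t-a'}\Big)\big(g_{t-a-b'}-g_{t-a-a'}\big).
\]
\end{lemma}

\begin{proof}
We may work over $\bQ$, where $\psi_b(\zeta_a)$ comes from the Grassmannian. Inside the bundle $\bP(V/\Lambda_1)$ over $X$, the class of $\mathcal F$ is the top Chern class of the kernel of $S(\Lambda_2)^*\to S(\Lambda_1)^*$. So the left side is the integral over $X$ of $u$ times a multiple of $z^{t-a'}$. It is therefore enough to treat $u=z^{a'}$.

The class of $F_2$ in $\Gr(2,V)$ is $(\deg X)^2(x_1x_2)^rg(x_1,x_2)$. The integral of a symmetric polynomial $\varphi$ over $\Gr(2,V)$ is the coefficient of $(x_1x_2)^{n-1}$ in $-\frac12(x_1-x_2)^2\varphi$. Hence $\int_{F_2}\psi_b(z^a)\psi_{b'}(z^{a'})$ is the coefficient of $(x_1x_2)^t$ in
\[
-\tfrac12(\deg X)^2\,(x_1^ax_2^b-x_1^bx_2^a)(x_1^{a'}x_2^{b'}-x_1^{b'}x_2^{a'})\,g(x_1,x_2).
\]
This coefficient is $(\deg X)^2(g_{t-a-b'}-g_{t-a-a'})$.
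\end{proof}

\begin{lemma}\label{lem-relations}
Fix an integer $\omega>t-\gamma/2$. Consider the classes $\psi_b(\zeta_a)\in H^*(F_2,\bk)$ with $a+b=\omega$ and $t/2<a\le t$.
\begin{enumerate}
\item Those with $a>t-m$ are zero.
\item If $m$ is finite, those with $a\le t-m$ and $b<t/2-\gamma+m$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes lie above the middle degree. By Proposition \ref{prop-lines}, the cohomology in the complementary degree is spanned by classes $\psi_{b'}(u)$. If $a>t-m$, then both indices in Lemma \ref{lem-pairing} are smaller than $m$, so all these pairings vanish in $\bk$. This proves (1).

For a pair $(a,b)$ as in (2), put
\[
a'=t-\gamma+m-b,\qquad b'=t-m-a,\qquad \theta_b=\psi_{b'}(\zeta_{a'}).
\]
Here $t/2<a'\le t$ and $b'\ge0$. Let $(a_1,b_1)$ be another such pair. Since $a_1+a'>t$, Lemma \ref{lem-pairing} gives
\[
\int_{F_2}\psi_{b_1}(\zeta_{a_1})\,\theta_b=g_{m+b_1-b}.
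\]
Over $\bk$ this matrix is triangular with nonzero diagonal.
\end{proof}

\subsection{The homology of $T$}

\begin{lemma}\label{lem-Kc}
Suppose that $\omega+c\le\frac32(t-\gamma)$. If $\omega\le t-\gamma/2$, then $H_1(K_c\otimes\bk)$ vanishes in weight $\omega$. If $\omega>t-\gamma/2$, its weight $\omega$ part has the basis
\[
\zeta_a\otimes z^b,\qquad a+b=\omega,\quad 0\le b\le c,\quad t-m<a\le t,
\]
and all these $a$ exceed $t/2$.
\end{lemma}

\begin{proof}
In the first case a cycle comes from $\Gamma^2P_{n-1}\otimes\bk$ by Proposition \ref{prop-lines}. It then comes from $\Gamma^2P_{c+1}\otimes\bk$ by Lemma \ref{lem-inj}(2).

In the second case $c<t/2-\gamma$. So $\Gamma^2P_{c+1}$ is zero in weight $\omega$, and $\omega-b>t/2$ for all $b\le c$. Thus the weight $\omega$ part of $H^*(X)\otimes P_{c+1}$ has a basis of elements $\zeta_a\otimes z^b$ with $b<t/2-\gamma$. Now apply Lemma \ref{lem-relations}.
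\end{proof}

\begin{proposition}\label{prop-homology}
\leavevmode
\begin{enumerate}
\item The map $\partial_2$ is split injective in degrees $i\le\kappa+2$.
\item In degrees $i\le\kappa$, every class in $H_1(\gr_cT\otimes\bk)$ lifts to a cycle of $T\otimes\bk$. The space $H_1(T\otimes\bk)$ vanishes in odd degrees $i\le\kappa$. In degree $2s\le\kappa$ it has a basis indexed by the tuples of Theorem \ref{thm-main}(2).
\end{enumerate}
\end{proposition}

\begin{proof}
A monomial in $\wedge^{k-3}P_c$ has weight at least $\binom{k-3}2$. Hence, by Lemma \ref{lem-gr}, the degree $i$ part of $\gr_cT$ involves $K_c$ only in weights $\omega$ with
\[
\omega+c\le\frac i2+\binom k2-\binom{k-3}2\le\frac32(t-\gamma)+\frac{i-\kappa}2,
\]
where the second inequality is \eqref{eq-kappa}. If $i\le\kappa+2$, then $\omega+c<3t/2$, so $\omega\le t$ or $c\le t/2$. By Lemma \ref{lem-inj}(1), $H_2(\gr_cT\otimes\bk)$ vanishes in these degrees for every $\bk$. This proves (1).

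If $i\le\kappa$, then Lemma \ref{lem-Kc} applies. The space $H_1(\gr_cT\otimes\bk)$ has a basis of elements $\zeta_a\otimes z^b\otimes(\beta\wedge z^c)$, where $\beta$ is a monomial in $\wedge^{k-3}P_c$ and
\[
b\le c,\qquad t-m<a\le t,\qquad a+b>t-\gamma/2 .
\]
As $c$ varies, these elements correspond to the tuples of the theorem, with $c=c_{k-2}$. If $b=c$, such an element already lies in $H^*(X)\otimes L_1$. If $b<c$, it is the leading term of
\[
\zeta_a\otimes\big(z^b\otimes(\beta\wedge z^c)+z^c\otimes(\beta\wedge z^b)\big)\in H^*(X)\otimes L_1 .
\]
Both $\psi_b(\zeta_a)$ and $\psi_c(\zeta_a)$ vanish over $\bk$ by Lemma \ref{lem-relations}(1). So these lifts are cycles. Since $H_2(\gr_cT\otimes\bk)=0$, the long exact sequences of the filtration show that their classes form a basis of $H_1(T\otimes\bk)$.
\end{proof}

\begin{proposition}\label{prop-presentation}
The complex \eqref{eq-general} is exact in degrees $i<\kappa$. In degree $\kappa$ it is exact except at $H^*(F_k)$, and the cokernel of the last map is torsion-free. In particular, for $i\le\kappa$ the groups $H^i(F_k)$ and $\coker\partial_1$ have the same torsion in degree $i$.
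\end{proposition}

\begin{proof}
By Proposition \ref{prop-homology}(1), we have $E^2_3(i)=0$ for $i\le\kappa+2$. In these degrees $\coker\partial_2$ is free, so its subgroup $E^2_2(i)=H_1(T)$ is torsion-free. For $\bk=\bQ$ we have $m=0$, and there are no tuples. Hence $E^2_2(i)=0$ for $i\le\kappa$.

Let $i\le\kappa$. No nonzero differential reaches column $1$ in degree $i$, so $E^2_1(i)=E^\infty_1(i)=0$. Also $E^\infty_2(i+1)=0$, which gives an exact sequence
\[
0\to E^2_2(i+1)\to E^2_0(i)\to E^\infty_0(i)\to0 .
\]
The outer terms are zero for $i<\kappa$ and torsion-free for $i=\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By Theorem \ref{thm-lines}, $T$ is a complex of free abelian groups. In degrees $i\le\kappa$ we have $H_1(T)=0$, so
\[
H_1(T\otimes\bF_p)\cong\operatorname{Tor}(\coker\partial_1,\bF_p).
\]
The dimension of the right side is the number of cyclic summands in the $p$-primary torsion of $\coker\partial_1$. Propositions \ref{prop-homology} and \ref{prop-presentation} now give (1) and the first statement of (2).

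If $m_p$ is finite, the condition $a+b>t-\gamma/2$ follows from $a>t-m_p$. The sum over $a$ then contributes the factor $q^{t-m_p+1}(1-q^{m_p})/(1-q)$. With $l=k-2$, the sum over the other entries contributes
\[
\sum_{0\le c_1<\dots<c_l}q^{c_1+\dots+c_l}\,\frac{1-q^{c_l+1}}{1-q}
=\frac{q^{\binom l2}}{1-q}\left(\frac1{\prod_{j=1}^l(1-q^j)}-\frac{q^l}{\prod_{j=2}^{l+1}(1-q^j)}\right)
=\frac{q^{\binom l2}(1-q^l)}{(1-q)\prod_{j=1}^{l+1}(1-q^j)}.
\]
Multiplying the two factors and dividing by $q^{\binom k2}$ gives the series in (2).

For (3), observe that $\zeta_t$ is the class of a point. By Lemma \ref{lem-pairing} and Proposition \ref{prop-lines}, all intersection numbers of $\psi_0(\zeta_t)$ are divisible by $g_0$. Hence $\psi_0(\zeta_t)=g_0\,y$ for some $y\in H^*(F_2)$. Put
\[
\beta=z^0\wedge\dots\wedge z^{k-3},\qquad \xi=\zeta_t\otimes z^0\otimes\beta\in H^*(X)\otimes L_1 .
\]
The element $\xi$ has degree $2(t-2k+3)$, and $\partial_1\xi=g_0\,y\otimes\beta$. So the image $\tau$ of $y\otimes\beta$ in $H^*(F_k)$ is killed by $g_0$.

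Suppose that $(g_0/p)\tau=0$ for a prime $p$ dividing $g_0$. By Proposition \ref{prop-presentation}, we have $(g_0/p)\,y\otimes\beta=\partial_1\eta$ for some $\eta$, and then $\xi-p\eta$ lies in the image of $\partial_2$. But $m_p>0$, and modulo $p$ the element $\xi$ is one of the basis cycles of Proposition \ref{prop-homology}. This is a contradiction, so $\tau$ has order $g_0$. \qed

\begin{proof}[Proof of Corollary \ref{cor-planes}]
By Poincar\'e duality it is enough to consider degrees $i\le\delta_3=\kappa$. If $m_p=0$, there are no tuples. Otherwise the smallest value of $a+b+c_1$ is $t+1-\min(m_p,\lceil\gamma/2\rceil)$, attained with $b=c_1=0$. This gives the criterion. Its second condition holds for large $n$ because $\delta_3-3t$ is independent of $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-K0}]
We use an invariant that goes back to Ekedahl \cite{E}. The group $K_0(\mathrm{Var})$ is generated by smooth projective varieties subject to the blow-up relations \cite{Bi}. By the blow-up formula for integral cohomology, the assignment
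\[
Y\longmapsto\sum_i\log|H^i(Y)_{\mathrm{tors}}|\;q^i
\]
extends to an additive map $K_0(\mathrm{Var})[\bL^{-1}]\to\mathbb R[q^{\pm1}]$, under which multiplication by $\bL$ becomes multiplication by $q^2$. By the K\"unneth formula this map vanishes on the subring in question. By Theorem \ref{thm-main}(3) it does not vanish on $[F_k]$.
\end{proof}

\begin{remark}
For $k\ge4$ we have not determined the torsion in the degrees $\kappa<i\le\delta_k$, where the loci of rank three and more contribute. In particular, we do not know whether a prime $p\ge\max d_i$ can occur there.
\end{remark}

\subsection{Planes on cubics}
Let $X$ be a cubic of dimension $t$, and let $k=3$. Then $\gamma=2$, $(g_0,g_1,g_2)=(2,5,2)$ and $\delta_3=3t-13$. We have $m_2=1$, and $m_p=0$ for odd $p$.

\begin{proposition}\label{prop-cubic}
For each integer $j$ with $0\le2j\le t-7$, the torsion subgroups of $H^i(F_3)$ and $H^{2\delta_3+1-i}(F_3)$, where $i=2(t-3+j)$, are isomorphic to $(\bZ/2)^{\lfloor j/2\rfloor+1}$. There is no other torsion.
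\end{proposition}

\begin{proof}
Theorem \ref{thm-main} gives everything except that the torsion is killed by $2$. For this we show that the Bockstein map $H_1(T\otimes\bF_2)\to H_0(T\otimes\bF_2)$ is injective in degree $i$. We write elements of $P_{n-2}\otimes P_{n-2}$ as polynomials in $z_1,z_2$. The source consists of the classes $\zeta_t\otimes\sigma$, with $\sigma$ symmetric of degree $j$.

Lemma \ref{lem-pairing} shows that $\frac12\psi_b(\zeta_t)\equiv\psi_{b+1}(\zeta_{t-1})\pmod2$. So the Bockstein of $\zeta_t\otimes\sigma$ is represented by $(\psi\otimes1)(\zeta_{t-1}\otimes z_1\sigma)$. Suppose that this equals $\partial_1\eta$ over $\bF_2$. If the leading term of $\eta$ lies in $\gr_c$ with $c>j$, then it is a cycle, and by Proposition \ref{prop-homology}(2) we can remove it by subtracting a cycle from $\eta$. We may thus assume that $\eta\in H^*(X,\bF_2)\otimes\Gamma^2P_{j+1}$.

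Now compare the coefficients of each power of $z_2$. They have weight at least $t$, and they involve $\psi_b$ only for $b\le j+1<t/2-1$. By Lemma \ref{lem-relations}, the $\zeta_{t-1}$-component of $\eta$ equals $z_1\sigma$. This component is symmetric, so $(z_1-z_2)\sigma=0$ and $\sigma=0$.
\end{proof}

\begin{example}
For $t\ge7$, the first torsion class on $F_3$ comes from the Grassmannian. Put $v_a=(-2)^{t-a}-(-2)^a$. Then $v_{t-a}=-v_a$ and $2v_a+5v_{a-1}+2v_{a-2}=0$. Using these identities and $g_j=g_{2-j}$ in Lemma \ref{lem-pairing}, we find that
\[
\sum_{t/2<a\le t}v_a\,\psi_{t-a}(z^a)
\]
has zero intersection with every class on $F_2$. It is therefore zero, by Theorem \ref{thm-lines}. The term with $a=t$ is $6v_t\,y$, where $y$ is the class from the proof of Theorem \ref{thm-main}(3), and $v_t$ is odd. Dividing the relation by $2$ and passing to $F_3$, we see that the class $\tau$ of order two is
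\[
\tau=\sum_{t/2<a<t}\big((-2)^{t-a-1}-(-2)^{a-1}\big)\,\sigma_{a-2,\,t-a-1}\ \in H^{2t-6}(F_3,\bZ).
\]
For $t=7$ this is $3(11\sigma_4-6\sigma_{3,1}+4\sigma_{2,2})$. Since there is no $3$-torsion, the class $11\sigma_4-6\sigma_{3,1}+4\sigma_{2,2}$ itself has order two.
\end{example}

\end{document}
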